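\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\dd}{{\boldsymbol\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Cax}[1]{\textbf{[C$\dd$.#1]}}
\newcommand{\Eax}[1]{\textbf{[E.#1]}}

\begin{document}

\title[The Kleisli Theorem for Cartesian Difference Categories]
{A Short Proof of the Kleisli Theorem for Cartesian Difference Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cartesian difference categories are a common setting for differential calculus
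and for finite differences. Alvarez-Picallo and Lemay proved that each of them
has a tangent bundle monad, and that the Kleisli category of this monad
inherits the Cartesian difference structure. In this paper, we give a short
proof of their theorem, starting from the axioms. We write the Kleisli
extension in a form which differentiates only the first component of a Kleisli
map. The monad laws then reduce to one calculation with first derivatives, and
the chain rule is the only difference axiom which has to be computed in the
Kleisli category. The construction of the monad does not use commutativity of
addition, and it applies to every change action model.
\end{abstract}

\maketitle

\section{Introduction}

Blute, Cockett and Seely axiomatized the directional derivative by means of
Cartesian differential categories~\cite{BCS09}. In such a category, the
tangent bundle functor $\T$ is a monad~\cite{CC14,Manz12}, and its Kleisli
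maps generalize vector fields. To accommodate finite differences as well,
Alvarez-Picallo and Lemay introduced Cartesian difference
categories~\cite{AL20,AL21}, in which a derivative need not be additive in its
direction. Their main structural theorem is that $\T$ is still a monad and that
its Kleisli category $\X_\T$ is itself a Cartesian difference
category~\cite[Propositions~6.3 and~6.13]{AL21}.\footnote{The one statement
of~\cite{AL21} that is typeset as a theorem concerns an example, the causal
maps of streams in Section~5.4 there, and plays no role here. As printed, that
example needs a further hypothesis: for termwise squaring of integer streams,
with $x=0$ and $y=z=(1,1,\dots)$, the two sides of \Cax{2} have initial terms
$4$ and $2$.}

The proof in~\cite{AL21} (see also~\cite[Section~6.3]{Alv20}) has three
stages. It first checks naturality of the unit and the multiplication, and the
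monad laws, by calculations on $\T^2(A)$ and $\T^3(A)$ which involve second
derivatives and linear maps. It then develops identities between $\T$, the
difference structure, and the isomorphism $\T(A\times B)\cong\T(A)\times\T(B)$.
Finally, it replaces the two second-order axioms by an equivalent pair and
verifies the axioms in $\X_\T$ one at a time. The closest later work is Lemay's
lifting theorem for Cartesian differential monads~\cite{Lem23}. It covers many
monads, but only in the differential case, and it refers
to~\cite[Lemma~6.4]{AL21} for the fact that $\T$ meets its hypotheses. There
are also related results in other settings: Lanfranchi lifts tangent structure
to Kleisli categories of tangent bundle monads~\cite{Lan26}, and Ehrhard and
Walch construct finite difference monads from models of linear
logic~\cite{EW26}.

In this work, we prove the theorem of Alvarez-Picallo and Lemay with the same
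hypotheses and the same structure maps. Our starting point is to define the
Kleisli extension of $f=\pair{f_0}{f_1}$ by
\[
 f^\sharp(x,y)=\bigl(f_0(x),\ \dd[f_0](x,y)+f_1(x+\ep(y))\bigr).
\]
Since $f_1$ is not differentiated, iterating this formula never produces a
second derivative. The whole proof then rests on three short calculations: the
symmetry of second derivatives (Lemma~\ref{lem:sym}), the associativity of
Kleisli extension (Proposition~\ref{prop:monad}), and the Kleisli chain rule
(Proposition~\ref{prop:kleisli}). It needs no naturality checks, no calculation
on $\T^3(A)$, no theory of linear maps, and no second system of axioms.
Section~\ref{sec:cdc} recalls the definitions and Section~\ref{sec:tangent}
contains the proof. In Section~\ref{sec:cam}, we observe that the same
argument makes $\T$ a monad on any change action model.

Several ingredients come from earlier work. The formula above is recorded
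in~\cite[Section~6.3]{AL21} as a description of Kleisli composition, once the
monad has been constructed, but the proofs there do not use it. For smooth
manifolds it corresponds to Jubin's description of the maps between free
algebras~\cite{Jub14}. A proof by Kleisli triples is considered
in~\cite[Section~6.1]{AL21} and set aside as more complicated; the extension
displayed there contains $\dd[f_1]$. Reading changes as arrows, which explains
the formula, is an idea from the theory of change actions~\cite{AEPO19,AO19}.
Stating axioms at projections and using the canonical functor $\X\to\X_\T$ are
standard devices, and both appear in~\cite{Lem23}. Lemma~\ref{lem:sym} and its
argument are taken from~\cite[Proposition~4.2]{CC14}
and~\cite[Lemma~4.7]{AL21}. Our contribution is the first-order construction
of the monad, and the derivation of the rest of the theorem directly from the
same formula.

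\section*{Conventions}

A Cartesian category has chosen finite products, with projections
$\pi_0,\pi_1$, pairing $\pair{-}{-}$ and terminal object $\top$. The letters
$x,y,z,w$ denote arbitrary maps with a common domain. We write $f(x)$ for
$f\circ x$ and $(x,y)$ for $\pair{x}{y}$, so that $f(x,y)=f\circ\pair{x}{y}$.
We abbreviate $f((x,y),(z,w))$ to $f(x,y,z,w)$. A formula for $f(x,y)$ defines
$f$ by taking $x$ and $y$ to be the projections. The components of a map $f$
into a product are $f_i=\pi_i\circ f$.

\section{Cartesian Difference Categories}\label{sec:cdc}

In this section, we recall the axioms and derive the few consequences of them
that we need.

\subsection{Infinitesimal Extensions}

\begin{defi}[\cite{BCS09,AL21}]
A \textbf{Cartesian left additive category} is a Cartesian category whose
hom-sets are commutative monoids, in which $(f+g)\circ h=f\circ h+g\circ h$ and
$0\circ h=0$, and whose projections are additive. Here a map $k$ is
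\textbf{additive} if $k(x+y)=k(x)+k(y)$ and $k(0)=0$. An
\textbf{infinitesimal extension} on such a category $\X$ is a family of
functions $\ep:\X(A,B)\to\X(A,B)$ satisfying:
\begin{itemize}
\item[\Eax{1}] $\ep(f+g)=\ep(f)+\ep(g)$ and $\ep(0)=0$;
\item[\Eax{2}] $\ep(g\circ f)=\ep(g)\circ f$;
\item[\Eax{3}] $\ep(\pi_i)=\pi_i\circ\ep(1_{A\times B})$ for $i=0,1$.
\end{itemize}
\end{defi}

Thus precomposition commutes with pairing, $+$, $0$ and $\ep$. Moreover, $+$,
$0$ and $\ep$ act componentwise on pairs, because the projections are additive
and
\[
 \pi_i\circ\ep(h)=\pi_i\circ\ep(1)\circ h=\ep(\pi_i)\circ h=\ep(\pi_i\circ h).
\]
We use these facts without further mention. We put $x\oplus y=x+\ep(y)$. By
\Eax{1}, this is an action:
\begin{equation}\label{eq:action}
 x\oplus 0=x,\qquad x\oplus(y+z)=(x\oplus y)\oplus z.
\end{equation}

\subsection{Difference Combinators}

\begin{defi}[{\cite[Section~4.2]{AL21}}]
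A \textbf{Cartesian difference category} is a Cartesian left additive category
with an infinitesimal extension and a \textbf{difference combinator}. The
latter assigns to each $f:A\to B$ a map $\dd[f]:A\times A\to B$, subject to the
following axioms, in which $\dd^2[f]=\dd[\dd[f]]$:
\begin{itemize}
\item[\Cax{0}] $f(x\oplus y)=f(x)\oplus\dd[f](x,y)$;
\item[\Cax{1}] $\dd[f+g]=\dd[f]+\dd[g]$, $\dd[0]=0$ and
 $\dd[\ep(f)]=\ep(\dd[f])$;
\item[\Cax{2}] $\dd[f](x,y+z)=\dd[f](x,y)+\dd[f](x\oplus y,z)$ and
 $\dd[f](x,0)=0$;
\item[\Cax{3}] $\dd[1_A]=\pi_1$ and $\dd[\pi_i]=\pi_i\circ\pi_1$;
\item[\Cax{4}] $\dd[\pair{f}{g}]=\pair{\dd[f]}{\dd[g]}$;
\item[\Cax{5}] $\dd[g\circ f]=\dd[g]\circ\pair{f\circ\pi_0}{\dd[f]}$;
\item[\Cax{6}] $\dd^2[f](x,y,0,z)=\dd[f](x\oplus y,z)$;
\item[\Cax{7}] $\dd^2[f](x,y,z,0)=\dd^2[f](x,z,y,0)$.
\end{itemize}
\end{defi}

When $\ep=0$, these are the axioms of a Cartesian differential category. The
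basic discrete example consists of abelian groups and arbitrary functions,
with $\ep(f)=f$ and $\dd[f](x,y)=f(x+y)-f(x)$.

\begin{lem}\label{lem:sym}
In a Cartesian difference category, $\dd^2[f](x,y,z,w)=\dd^2[f](x,z,y,w)$.
\end{lem}
\begin{proof}
Writing $(z,w)=(z,0)+(0,w)$, we compute:
\begin{align*}
 \dd^2[f](x,y,z,w)
 &=\dd^2[f](x,y,z,0)+\dd^2[f](x\oplus z,y,0,w) \tag*{\Cax{2}}\\
 &=\dd^2[f](x,y,z,0)+\dd[f](x\oplus(z+y),w). \tag*{\Cax{6}, \eqref{eq:action}}
\end{align*}
Both summands are symmetric in $y$ and $z$, the first one by \Cax{7}.
\end{proof}

\section{The Tangent Bundle Monad and its Categories}\label{sec:tangent}

In this section, $\X$ is a Cartesian difference category. We prove the
following theorem.

\begin{thm}[Alvarez-Picallo and Lemay]\label{thm:main}
There is a monad $(\T,\mu,\eta)$ on $\X$ given by:
\begin{align*}
 \T(A)&=A\times A, & \T(h)(x,y)&=(h(x),\dd[h](x,y)),\\
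 \eta(x)&=(x,0), & \mu(x,y,z,w)&=(x,\,y+z+\ep(w)).
\end{align*}
Its Kleisli category $\X_\T$ is a Cartesian difference category. The
operations $+$, $0$, $\ep$ and $\dd$ on $\X_\T(A,B)=\X(A,B\times B)$ are those
of $\X$. Products of objects are as in $\X$, with projections
$\pair{\pi_i}{0}$ and pairing
$\pair{f}{g}^\T=\pair{\pair{f_0}{g_0}}{\pair{f_1}{g_1}}$.
\end{thm}

\subsection{The Tangent Bundle Monad}

We use the standard presentation of monads by Kleisli
triples~\cite[Chapter~1]{Man76}. Suppose that we are given objects $\T(A)$, maps
$\eta:A\to\T(A)$, and for each $f:A\to\T(B)$ a map $f^\sharp:\T(A)\to\T(B)$,
such that:
\begin{equation}\label{eq:triple}
 f^\sharp\circ\eta=f,\qquad \eta^\sharp=1,\qquad
 g^\sharp\circ f^\sharp=(g^\sharp\circ f)^\sharp.
\end{equation}
Then $\T(h)=(\eta\circ h)^\sharp$ and $\mu=(1_{\T(A)})^\sharp$ define a monad
with unit $\eta$, whose Kleisli composition is $g\bullet f=g^\sharp\circ f$.

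For $f=\pair{f_0}{f_1}:A\to B\times B$, define:
\begin{equation}\label{eq:sharp}
 f^\sharp(x,y)=\bigl(f_0(x),\ \dd[f_0](x,y)+f_1(x\oplus y)\bigr).
\end{equation}
For intuition, read $(x,y)$ as an arrow from $x$ to $x\oplus y$, and compose
arrows by adding their second components. The derivative of $f_0$ turns
$(x,y)$ into an arrow from $f_0(x)$ to $f_0(x\oplus y)$, which is where the
arrow $f(x\oplus y)$ starts. Their composite is $f^\sharp(x,y)$.

\begin{prop}\label{prop:monad}
The operation~\eqref{eq:sharp} satisfies~\eqref{eq:triple}, and the resulting
monad is the one described in Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
We have $f^\sharp(x,0)=(f_0(x),0+f_1(x))=f(x)$ by \Cax{2}, and
$\eta^\sharp(x,y)=(x,y+0)$ by \Cax{3}. For the third law, let
$k=g^\sharp\circ f$, so that:
\[
 k_0=g_0\circ f_0,\qquad k_1=\dd[g_0](f_0,f_1)+g_1(f_0\oplus f_1).
\]
Put $x'=x\oplus y$, $u=\dd[f_0](x,y)$ and $v=f_1(x')$. Then
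$f^\sharp(x,y)=(f_0(x),u+v)$, and $f_0(x)\oplus u=f_0(x')$ by \Cax{0}. So the
first component of $g^\sharp(f^\sharp(x,y))$ is $k_0(x)$, and the second is:
\begin{align*}
 &\dd[g_0](f_0(x),u+v)+g_1\bigl(f_0(x)\oplus(u+v)\bigr)\\
 &\quad=\dd[g_0](f_0(x),u)+\dd[g_0](f_0(x'),v)+g_1(f_0(x')\oplus v)
   \tag*{\Cax{2}, \eqref{eq:action}}\\
 &\quad=\dd[k_0](x,y)+k_1(x'). \tag*{\Cax{5}}
\end{align*}
These are the components of $k^\sharp(x,y)$, which proves~\eqref{eq:triple}.

Applying~\eqref{eq:sharp} to $\eta\circ h=\pair{h}{0}$ gives the stated
$\T(h)$. Applying it to $1_{\T(A)}=\pair{\pi_0}{\pi_1}$ and using \Cax{3} gives
$\mu(x,y,z,w)=(x,\,z+(y\oplus w))$, which is the stated $\mu$.
\end{proof}

\subsection{The Kleisli Category of $\T$}

Let $\Lf(h)=\eta\circ h=\pair{h}{0}$. The first law in~\eqref{eq:triple} gives:
\begin{equation}\label{eq:pure}
 g\bullet\Lf(h)=g\circ h.
\end{equation}
In particular, $\Lf:\X\to\X_\T$ is a functor. Each of the operations
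$\pair{-}{-}^\T$, $+$, $0$, $\ep$ and $\dd$ acts separately on the two
components of Kleisli maps; for $\dd$, this is \Cax{4}. Each also sends zero
maps to zero maps. Therefore \emph{$\Lf$ preserves all five operations}.

\begin{lem}\label{lem:clac}
$\X_\T$ is a Cartesian left additive category with infinitesimal extension
$\ep$.
\end{lem}
\begin{proof}
By~\eqref{eq:sharp} and \Cax{3}, we have
$\Lf(\pi_i)\bullet h=\pair{\pi_i\circ h_0}{\pi_i\circ h_1}$. Hence the maps
$\Lf(\pi_i)$ are additive, and $\pair{f}{g}^\T$ is the unique $h$ with
$\Lf(\pi_0)\bullet h=f$ and $\Lf(\pi_1)\bullet h=g$. The object $\top$ is
terminal in $\X_\T$ because $\top\times\top$ is terminal in $\X$.

By \Cax{1}, each term of~\eqref{eq:sharp} is additive in $f$ and commutes with
$\ep$, so:
\[
 (f+g)^\sharp=f^\sharp+g^\sharp,\qquad 0^\sharp=0,\qquad
 \ep(f)^\sharp=\ep(f^\sharp).
\]
Precomposing these equations with a Kleisli map gives left additivity and
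\Eax{2}. Axiom \Eax{1} is inherited from $\X$, and \Eax{3} is the image under
$\Lf$ of \Eax{3} in $\X$.
\end{proof}

\begin{prop}\label{prop:kleisli}
$\dd$ is a difference combinator on $\X_\T$.
\end{prop}
\begin{proof}
Axioms \Cax{1} and \Cax{4} do not involve composition, and they hold in each
component. Axiom \Cax{3} is the image under $\Lf$ of \Cax{3} in $\X$.

We treat \Cax{0}, \Cax{2}, \Cax{6} and \Cax{7} together. By
Lemma~\ref{lem:clac}, precomposition in $\X_\T$ commutes with pairing, $+$, $0$
and $\ep$. So it suffices to take for $x,y,z$ the three projections of
$A\times(A\times A)$ in $\X_\T$. These are $\Lf(p),\Lf(q),\Lf(r)$, where
$p,q,r$ are the projections in $\X$. Every composite in the four axioms has the
form $k\bullet t$, where $k$ is $f$, $\dd[f]$ or $\dd^2[f]$, and $t$ is built
from $x,y,z$ by pairing, $+$, $0$ and $\ep$. As $\Lf$ preserves these
operations, $t=\Lf(t')$, where $t'$ is the same expression in $p,q,r$. Then
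$k\bullet t=k\circ t'$ by~\eqref{eq:pure}. The equation to be proved is
therefore the same axiom in $\X$, for the map $f:A\to B\times B$ at $p,q,r$.

Only the chain rule remains. We differentiate
$g^\sharp=\pair{g_0\circ\pi_0}{\dd[g_0]+g_1\circ(\pi_0\oplus\pi_1)}$ using
\Cax{1} and \Cax{3}--\Cax{5}, and then apply Lemma~\ref{lem:sym}:
\begin{align*}
 \dd[g^\sharp](x,y,z,w)
 &=\bigl(\dd[g_0](x,z),\ \dd^2[g_0](x,y,z,w)+\dd[g_1](x\oplus y,z\oplus w)\bigr)\\
 &=\bigl(\dd[g_0](x,z),\ \dd^2[g_0](x,z,y,w)+\dd[g_1]((x,z)\oplus(y,w))\bigr)\\
 &=(\dd[g])^\sharp(x,z,y,w).
\end{align*}
Take $(x,y)=f\circ\pi_0$ and $(z,w)=\dd[f]$. The left side is
$\dd[g^\sharp\circ f]=\dd[g\bullet f]$ by \Cax{5} in $\X$. The right side is
$\dd[g]\bullet\pair{f\bullet\Lf(\pi_0)}{\dd[f]}^\T$, by~\eqref{eq:pure} and the
definition of the Kleisli pairing. This is \Cax{5} in $\X_\T$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. If $\ep=0$ in $\X$, then
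$\ep=0$ in $\X_\T$, so the corresponding statement for Cartesian differential
categories is included.

\begin{rem}
The one second-order identity that we had to derive is forced by the theorem.
Indeed, for $g=\Lf(h)$ and $f=1_{\T(A)}$, the last calculation shows that the
Kleisli chain rule is exactly the statement of Lemma~\ref{lem:sym} for $h$.
\end{rem}

\subsection{The Linear Algebras of $\T$}

For completeness, we include the companion result on the Eilenberg-Moore
category. It was not used above, and the argument is a condensed form of the
one in~\cite[Section~6.2]{AL21}. A map $\nu$ is \textbf{linear} if
$\dd[\nu]=\nu\circ\pi_1$. Let $\X^\T_{lin}$ be the category of $\T$-algebras
$(A,\nu)$ with $\nu$ linear, and all algebra morphisms between them.

\begin{prop}
$\X^\T_{lin}$ is a Cartesian difference category, and the forgetful functor to
$\X$ preserves the structure strictly.
\end{prop}
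\begin{proof}
The axioms are equations between maps of $\X$, so we need only show that the
operations restrict. The forgetful functor from algebras creates products. The
terminal algebra is linear, and the product of $(A,\nu)$ and $(B,\omega)$ has
structure map $((x,z),(y,w))\mapsto(\nu(x,y),\omega(z,w))$, which is linear by
\Cax{3}--\Cax{5}. A map $f:A\to B$ is an algebra morphism when:
\begin{equation}\label{eq:alg}
 f(\nu(x,y))=\omega\bigl(f(x),\dd[f](x,y)\bigr).
\end{equation}
The linear map $\omega$ is additive by \Cax{2}, and so commutes with $\ep$ by
\Cax{0} at $x=0$. Together with \Cax{1}, this shows that the solutions
of~\eqref{eq:alg} are closed under $+$, $0$ and $\ep$.
Differentiating~\eqref{eq:alg} and using Lemma~\ref{lem:sym} gives
\[
 \dd[f](\nu(x,y),\nu(z,w))=\omega\bigl(\dd[f](x,z),\dd^2[f](x,z,y,w)\bigr),
\]
which is~\eqref{eq:alg} for $\dd[f]:(A,\nu)\times(A,\nu)\to(B,\omega)$.
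\end{proof}

\section{Tangent Bundles in Change Action Models}\label{sec:cam}

In this section, we record how little the construction of the monad requires.
A \textbf{change action model} (\cite{AO19}, \cite[Section~3]{AL21}) is a
Cartesian category with the following data. Each object $A$ has a monoid
$(\Delta A,+,0)$, not necessarily commutative, and a map
$\oplus:A\times\Delta A\to A$ satisfying~\eqref{eq:action}. Each map $f:A\to B$
has a derivative $\dd[f]:A\times\Delta A\to\Delta B$. The change action on
$A\times B$ is the componentwise one, and \Cax{0} and \Cax{2}--\Cax{5} hold.

\begin{prop}\label{prop:cam}
Every change action model carries a monad given by:
\begin{align*}
 \T(A)&=A\times\Delta A, & \T(h)(x,y)&=(h(x),\dd[h](x,y)),\\
 \eta(x)&=(x,0), & \mu(x,y,z,w)&=(x,\,z+(y\oplus w)).
\end{align*}
\end{prop}
\begin{proof}
Formula~\eqref{eq:sharp} is well typed for $f:A\to B\times\Delta B$. Up to and
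including the formula $\mu(x,y,z,w)=(x,z+(y\oplus w))$, the proof of
Proposition~\ref{prop:monad} uses only the properties just listed and never
exchanges two summands. So it applies word for word.
\end{proof}

The introduction of~\cite{AL21} remarks that $\T$ need not be a monad in this
generality; Proposition~\ref{prop:cam} shows that it always is one. A monad
structure was asserted earlier in Lemma~C.1 of the extended version
of~\cite{AO19}, with multiplication $\T(\oplus)$. That map does not satisfy the
unit law in general, since it sends $((x,y),0)$ to $(x\oplus y,0)$.

\begin{exa}
Groups and arbitrary functions form a change action model~\cite{AO19}, with
$\Delta G=G$, $x\oplus y=xy$ and $\dd[f](x,y)=f(x)^{-1}f(xy)$. Here
$\mu(x,y,z,w)=(x,zyw)$. The bijection $(x,y)\mapsto(x,xy)$ identifies $\T$ with
the reader monad on a two-element set, for which $\T(f)=f\times f$ and
$\mu((a,b),(c,d))=(a,d)$.
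\end{exa}

\section{Conclusions and Future Work}

We have derived the theorem of Alvarez-Picallo and Lemay from a single formula
for the Kleisli extension. The proof also shows what each axiom is for. The
monad depends only on the laws of a change action model. The additive structure
and the infinitesimal extension lift because of \Cax{1}. The Kleisli chain rule
amounts to the symmetry of second derivatives, and every other difference axiom
is inherited from the base category.

Since the monad exists on every change action model, one may ask when its
Kleisli category is again such a model. Our use of Lemma~\ref{lem:sym} suggests
looking for a symmetry condition on second derivatives which is appropriate
when changes do not commute.

\end{document}
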